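# Diagram calculus for Temperley–Lieb algebras of arbitrary Coxeter type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst proved that the generalized Temperley–Lieb algebra of type affine $C$ is isomorphic to a diagram algebra whose admissible diagrams correspond to the monomial basis. We prove such a theorem for every Coxeter graph, with no restriction on its shape or labels. A diagram is a family of noncrossing matchings, one for each type $A$ stretch of the graph, with a partial order on the points where they are attached to each other. We also show that Green's Property B holds in type affine $C$ but fails for a Coxeter graph with five vertices. For the same graph, the canonical basis has a negative structure constant.

## 1. Introduction

The Temperley–Lieb algebra [TL] has a basis of noncrossing matchings, which are multiplied by stacking [K]. It is also a quotient of the Hecke algebra of type $A$. Graham [Gra] defined the analogous quotient $\mathrm{TL}(\Gamma)$ for any Coxeter graph $\Gamma$. This algebra has a monomial basis indexed by the fully commutative elements of the Coxeter group.

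Faithful diagrammatic representations of $\mathrm{TL}(\Gamma)$ have been found one family at a time. Green treated types $B$, $D$ and $H$ [G1, G2] and proved that tom Dieck's calculus for the series $E_n$ is faithful [tD, G5]. Fan and Green treated type $\widetilde A$ [FG]. Ernst [E1, E2] treated type $\widetilde C$ by means of a classification of the non-cancellable elements, and Biagioli, Calussi and Fatabbi gave a second proof [BCF]. Biagioli, Fatabbi and Sasso then treated types $\widetilde B$ and $\widetilde D$ [BFS]. We know of no calculus for a general graph, or even for types $F_n$, $\widetilde E_6$ and $\widetilde E_7$.

The main result of this paper (Theorem 5.8) gives, for every Coxeter graph $\Gamma$, a diagram algebra isomorphic to $\mathrm{TL}(\Gamma)$ and an explicit set of admissible diagrams corresponding to the monomial basis. We cut $\Gamma$ into type $A$ paths and draw a noncrossing matching on a separate page for each path. The key feature is a bound on the number of strands that a page can hold at a given height. This bound determines which matchings occur and which attachment points may slide past each other. In type $\widetilde C$ our diagrams are a redrawing of Ernst's, and the bound replaces his special rule for diagrams of $\mathbf a$-value 1. The proof uses Graham's basis theorem and the type $A$ calculus, but no classification of fully commutative elements.

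Ernst relates faithful diagram calculi to Property B, which asks for an almost orthonormal invariant form on $\mathrm{TL}(\Gamma)$, and he raises the problem of verifying it in type $\widetilde C$ [E2]. Green conjectured that it holds for all Coxeter graphs [G4, §2]. We prove it in type $\widetilde C$ (Theorem 6.1) and disprove it in general (Theorem 6.2). The counterexample also disproves the conjecture of Green and Losonczy that the canonical basis has nonnegative structure constants [GL2, Conjecture 1.2.4].

Section 2 recalls the algebras, and Section 3 cuts a Coxeter graph into pages. Section 4 defines the diagram algebra and its admissible diagrams. The main theorem is proved in Section 5. Section 6 concerns Property B, and Section 7 discusses the scope of the results.

## 2. Preliminaries

### 2.1. Fully commutative elements

Let $(W,S)$ be a Coxeter system with $S$ finite. Its graph $\Gamma$ has an edge labeled $m(s,t)$ whenever the order $m(s,t)$ of $st$ is at least 3. A *subword* of a word in $S$ is a string of consecutive letters. Two words are *commutation equivalent* if they differ by moves $st\mapsto ts$ with $m(s,t)=2$.

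The *forbidden words* are the words $ss$ and the alternating words in $s,t$ of length $m(s,t)$, where $3\le m(s,t)<\infty$. A word is a reduced expression for a fully commutative element if and only if no commutation equivalent word has a forbidden subword [St]. We write $\mathrm{FC}(\Gamma)$ for the set of fully commutative elements.

### 2.2. Temperley–Lieb algebras

Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathcal A$, with standard basis $\widetilde T_w$ normalized by $(\widetilde T_s-v)(\widetilde T_s+v^{-1})=0$. Let $\mathrm{TL}_{\mathcal A}(\Gamma)$ be its quotient by the ideal generated by the sums $\sum_{w\in\langle s,t\rangle}v^{\ell(w)}\widetilde T_w$ with $3\le m(s,t)<\infty$.

Write $\tilde t_w$ for the image of $\widetilde T_w$, and put $b_s=\tilde t_s+v^{-1}$. For a word $\mathsf u$, let $b_{\mathsf u}$ be the corresponding product of the $b_s$. For $w\in\mathrm{FC}(\Gamma)$, define $b_w$ using any reduced expression. Let $\mathsf u^{(j)}$ denote $\mathsf u$ with its last $2j$ letters removed.

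**Proposition 2.1** ([Gra, Theorem 6.2], [G3, Propositions 2.4 and 2.6]). *The sets $\{\tilde t_w\}$ and $\{b_w\}$, indexed by $\mathrm{FC}(\Gamma)$, are $\mathcal A$-bases of $\mathrm{TL}_{\mathcal A}(\Gamma)$. The algebra is generated by the $b_s$, with defining relations*

1. *$b_s^2=\delta b_s$;*
2. *$b_sb_t=b_tb_s$ if $m(s,t)=2$;*
3. *$\sum_{0\le 2j<m}(-1)^j\binom{m-1-j}{j}b_{\mathsf u^{(j)}}=0$ for each forbidden alternating word $\mathsf u$ of length $m$.*

Let $\mathrm{TL}(\Gamma)$ be the unital $\mathbb Z[\delta]$-algebra with this presentation.

**Lemma 2.2.** *The elements $b_w$, $w\in\mathrm{FC}(\Gamma)$, form a $\mathbb Z[\delta]$-basis of $\mathrm{TL}(\Gamma)$, called the monomial basis. If $b_w$ occurs in the expansion of $b_{\mathsf u}$, then no letter occurs more often in $w$ than in $\mathsf u$.*

*Proof.* Suppose $\mathsf u$ is not a reduced expression for a fully commutative element. After commutations, relation (1) or (3) rewrites $b_{\mathsf u}$ in terms of words obtained by deleting letters. Induction on length gives spanning and the second assertion. Linear independence follows from Proposition 2.1. ∎

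## 3. Combinatorics in Coxeter graphs

A subset $Z\subseteq S$ is a *binding set* if it contains

* every vertex of degree at least 3,
* at least one endpoint of each edge with label greater than 3, including $\infty$, and
* at least three vertices of each cycle.

Binding sets exist, since $S$ is one. We fix a binding set $Z$, which in practice should be as small as possible.

Each component of $\Gamma\setminus Z$ is a path $t_1,\dots,t_{k-1}$ with all labels 3. It is joined to $Z$ by at most two edges, which we may write as $\{t_0,t_1\}$ and $\{t_{k-1},t_k\}$. We call $P=(t_0,t_1,\dots,t_k)$ a *page* of *width* $k_P=k$, with *west end* $t_0$ and *east end* $t_k$. Either end may be absent. An edge with both endpoints in $Z$ is also a page $(t_0,t_1)$, of width 1. We fix an orientation of each page.

**Lemma 3.1.** *Each edge of $\Gamma$ belongs to exactly one page. The two ends of a page are distinct, and two distinct vertices of $Z$ are the ends of at most one common page.*

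*Proof.* The first assertion is immediate. A failure of either other assertion would produce a cycle with at most two vertices in $Z$. ∎

**Example 3.2.** In type $\widetilde C_n$, with generators $s_1,\dots,s_{n+1}$ in order, take $Z=\{s_1,s_{n+1}\}$. There is one page, of width $n$. A single binding vertex suffices in types $B_n$, $D_n$, $E_n$, $F_n$, $H_n$ and $I_2(m)$, and in all five exceptional affine types.

## 4. Diagram algebras

The pins defined below are related to the blobs of Martin and Saleur [MS] and to the boundary connections of de Gier and Nichols [dGN]. The order on the pins is a heap in the sense used in [St], except that whether two pins commute depends on the matchings.

### 4.1. Tangles

A *tangle* is a noncrossing perfect matching of finitely many nodes on the boundary of a box. The matched pairs are its *arcs*. The nodes on the west and east faces are grouped into consecutive pairs, called *pins*, each with an *upper* and a *lower* node. An *$(n,n')$-tangle* has $n$ north nodes and $n'$ south nodes, numbered from the west. It is *plain* if it has no pins. A *north arc* joins two north nodes, and a *south arc* joins two south nodes. The product $xy$ is formed by placing $x$ above $y$ and replacing each loop by a factor $\delta$.

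We use the following $(n,n)$-tangles, in which all unmentioned strands are vertical.

* The plain tangle $e_i$ joins north nodes $i,i+1$ and joins south nodes $i,i+1$.
* The tangle $\lambda_n$ has one west pin. Its upper node is joined to the first north node, and its lower node to the first south node.
* The tangle $\rho_n$ is the left–right reflection of $\lambda_n$.

We recall the type $A$ calculus [K]. The plain $(k,k)$-tangles form a basis of $\mathrm{TL}(A_{k-1})$, with the $e_i$ as generators, and each is a loop-free product of the $e_i$. In particular, if its first (respectively, last) strand is vertical, then $e_1$ (respectively, $e_{k-1}$) is not needed.

### 4.2. Diagrams

Consider the following data.

* A word $\omega$ in the letters of $Z$. Its positions are called *pins* and are labeled by their letters. A pin *lies on* the pages that have its label as an end.
* For each page $P$, a $(k_P,k_P)$-tangle $d_P$. Its west pins, read downwards, are the pins of $\omega$ labeled by the west end of $P$, and likewise for its east pins.

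Let $p$ be a pin on $P$. The *line at $p$* runs across the box of $d_P$. Above it are the north nodes, the nodes of the pins preceding $p$ in $\omega$, and the upper node of $p$. All other nodes are below it. Define
$$\mathrm{wd}_P(p)=1+\#\{\text{arcs with one endpoint on each side of the line at }p\}.$$
For any west pin $p$ and east pin $q$ on $P$, the *line through $p$ and $q$* runs from between the nodes of $p$ to between the nodes of $q$. Define
$$\mathrm{wd}_P(p,q)=2+\#\{\text{arcs with one endpoint on each side of this line}\}.$$
Counting the nodes above a line shows that both *widths* are congruent to $k_P$ modulo 2.

The data form a *listed diagram* if
$$\mathrm{wd}_P(p)\le k_P\quad\text{for every page $P$ and every pin $p$ on $P$.}\tag{4.1}$$
Two pins $p,q$ *conflict* if they have the same label, or if they lie on opposite faces of a page $P$ and $\mathrm{wd}_P(p,q)>k_P$. An *exchange* interchanges two adjacent pins of $\omega$ that do not conflict, leaving every $d_P$ unchanged. A *diagram* is a class of listed diagrams under exchanges, and the members of the class are its *listings*.

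Conflict depends only on the tangles. Thus a diagram consists of its tangles and a partial order on its pins, generated by the order of the conflicting pairs. Its listings are the linear extensions of this order.

To multiply listed diagrams, we concatenate the words and multiply the tangles page by page.

**Lemma 4.1.** *Exchanges preserve (4.1). The product makes the free $\mathbb Z[\delta]$-module $\mathcal P(\Gamma)$ on the diagrams into an associative algebra.*

*Proof.* Exchanging $p$ and $q$ can only affect their own widths, and only on a page $P$ containing both. In either order, the set of nodes above the line at $p$ differs by one node from the set above the line through $p$ and $q$. Hence $\mathrm{wd}_P(p)\le\mathrm{wd}_P(p,q)\le k_P$, and similarly for $q$.

A line in one factor of a product is also a line in the product. Any arc of the product with endpoints on opposite sides of this line contains such an arc of the factor. Therefore widths do not increase under multiplication. It follows that products satisfy (4.1), and that an exchange in a factor remains an exchange in the product. Associativity is inherited from stacking. ∎

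We now define the *simple diagrams* $d_s$. If $s\notin Z$ is the vertex $t_i$ of a page, then $d_s$ has no pins and has the tangle $e_i$ on that page. If $s\in Z$, then $d_s$ has one pin, labeled $s$. Its tangle is $\lambda_{k_P}$ on each page $P$ with west end $s$, and $\rho_{k_P}$ on each page with east end $s$. All remaining tangles are identities. For a word $\mathsf u$, write $d_{\mathsf u}$ for the corresponding product.

In $\mathcal P(\Gamma)$ we have
$$
\begin{aligned}
d_sd_t&=d_td_s&&\text{if }m(s,t)=2,\\
d_t^2&=\delta d_t&&\text{if }t\notin Z,\\
d_td_{t'}d_t&=d_t&&\text{if }t,t'\notin Z\text{ are adjacent.}
\end{aligned}\tag{4.2}
$$
These identities are clear for the tangles. When $s$ and $t$ commute and are the ends of a page $P$, the two pins of $d_sd_t$ have joint width $k_P$, so they may be exchanged.

### 4.3. Admissible diagrams

Let $d$ be a listed diagram. A pin is *ringed* in $P$ if an arc of $d_P$ joins its two nodes. A pin and the next pin with the same label are *linked* in $P$ if an arc of $d_P$ joins the lower node of the first to the upper node of the second.

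A *doublet*, of type $ss$, is a pair of adjacent pins of $\omega$, both labeled $s$, that are linked in every page on which they lie.

Let $\{s,t\}$ be an edge with $s\in Z$, and let $P$ be its page. Let $\mathsf u$ be an alternating word in $s,t$ of length at least 3, starting with either letter. A *run of type $\mathsf u$* is a string of consecutive pins of $\omega$ that spells $\mathsf u$, with the letters outside $Z$ omitted, and satisfies the following conditions.

* Successive pins of the string with the same label are linked in every page other than $P$ on which they lie.
* If $t\notin Z$, then each pin corresponding to an interior letter of $\mathsf u$, that is, neither the first nor the last letter, is ringed in $P$.

The run is *full* if $\mathsf u$ has length $m(s,t)$.

A diagram is **admissible** if none of its listings contains a doublet or a full run. A chain of pins is consecutive in some listing exactly when it is convex in the partial order. So admissibility can be read directly from the arcs and that order.

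The reduction rules use two operations. To *erase* a pin, join its two nodes on each page where it lies, and detach them from the boundary. To *fuse* two successive pins with the same label, do this to the lower node of the first and the upper node of the second. The two remaining nodes then form one pin.

A run of type $\mathsf u$ is *shortened* as follows.

* If $t\in Z$, erase its last two pins.
* If $t\notin Z$ and $\mathsf u\neq sts$, erase the last pin corresponding to an interior letter. Discard the loop made from its ring in $P$.
* If $t\notin Z$ and $\mathsf u=sts$, fuse the two pins. Discard the loops made from their links in the pages other than $P$.

Every other loop contributes a factor $\delta$. Write $d^{(j)}$ for the result of shortening $j$ times, successively with types $\mathsf u,\mathsf u^{(1)},\dots$.

Let $\mathbb D\mathrm{TL}(\Gamma)$ be the quotient of the algebra $\mathcal P(\Gamma)$ by the following relations.

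* **(R1)** If $d$ has a doublet, then $d=\delta d'$, where $d'$ is obtained by erasing one of its two pins.
* **(R2)** If $d$ has a full run whose type has length $m$, then $\sum_{0\le2j<m}(-1)^j\binom{m-1-j}{j}d^{(j)}=0$.

Lemma 5.6 will confirm that all the terms satisfy (4.1). For $m=3$, $4$ and $5$, relation (R2) reads $d=d^{(1)}$, $d=2d^{(1)}$ and $d=3d^{(1)}-d^{(2)}$, respectively.

**Example 4.2.** Type $F_n$ is the path $s_1,\dots,s_n$ with $m(s_2,s_3)=4$ and all other labels 3. Take $Z=\{s_2\}$. There is a page $P$ of width 2 and a page $Q$ of width $n-1$. A diagram is simply a pair of tangles that have the same number of pins and satisfy (4.1). It is admissible exactly when

* no pin is ringed in $P$,
* no two successive pins are linked in $Q$, and
* if two successive pins are linked in $P$, then neither is ringed in $Q$.

For $n=4$, there are $10$, $39$, $41$ and $16$ admissible diagrams with $0$, $1$, $2$ and $3$ pins, respectively. The total is $106=|\mathrm{FC}(F_4)|$.

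## 5. Main results

We construct a homomorphism from $\mathcal P(\Gamma)$ onto $\mathrm{TL}(\Gamma)$ and show that it induces an isomorphism on $\mathbb D\mathrm{TL}(\Gamma)$.

### 5.1. A surjective homomorphism

**Lemma 5.1.** *Let $g$ be a tangle with at least one south node, and let $g'$ be obtained from it by inserting an even number of adjacent vertical strands. Then $g=\alpha g'\beta$, with no loops, where $\alpha$ is plain without north arcs and $\beta$ is plain without south arcs.*

*Proof.* Let $\alpha$ join the top ends of the new strands in consecutive pairs. Choose an old south node next to the new strands. Let $\beta$ join it to the nearest new strand, join the following new strands in pairs, and continue the last one to the south face. All other strands pass through. The new strands then form a zigzag that prolongs one arc of $g$. ∎

Let $p_1,\dots,p_r$ be the pins of a listed diagram that lie on a page $P$, in order. Consider decompositions
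$$d_P=y_0g_1y_1\cdots g_ry_r,\tag{5.1}$$
where the $y_i$ are plain, and $g_i$ is $\lambda_{n_i}$ or $\rho_{n_i}$ and carries $p_i$. Call (5.1) *taut* if it has no loops and no arc uses two vertical strands of the same $g_i$.

A taut decomposition exists. Regard the box as a disc, and draw the arcs and the disjoint lines at the $p_i$ as straight chords. Cut along the lines, treating the upper node of each pin as a south node of the piece above and its lower node as a north node of the piece below.

The taut decomposition is also unique. The arcs crossing the $i$th line must be those with one endpoint on each side, and planarity fixes their order. This determines every $y_i$ and shows that $n_i=\mathrm{wd}_P(p_i)$.

**Lemma 5.2.** *Every listed diagram is a loop-free product of simple diagrams. If two given pins are adjacent and do not conflict, then the factors carrying them can be chosen adjacent.*

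*Proof.* In the taut decomposition of $d_P$, each $k_P-n_i$ is even and nonnegative. By Lemma 5.1, we may replace every $g_i$ by $\lambda_{k_P}$ or $\rho_{k_P}$, absorbing $\alpha$ and $\beta$ into the neighboring plain tangles. The resulting plain tangles are loop-free products of the $e_j$. Interleaving the pages according to $\omega$ proves the first assertion.

Let $p,q$ be the given pins. On a page containing both, use the line through $p$ and $q$ in place of their two separate lines. This gives a factor $\lambda_n\rho_n$ with $2\le n=\mathrm{wd}_P(p,q)\le k_P$. Apply Lemma 5.1, inserting the new strands after the first strand. On any other page, the plain tangles can be placed outside the gap between $p$ and $q$. ∎

By the type $A$ calculus, each page $P$ gives a homomorphism $\iota_P$ from the algebra of plain $(k_P,k_P)$-tangles to $\mathrm{TL}(\Gamma)$, with $e_i\mapsto b_{t_i}$. The images for different pages commute. For a diagram $x$ without pins, put $\iota(x)=\prod_P\iota_P(x_P)$.

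A *stacking* is a formal product $x_0d_{z_1}x_1\cdots d_{z_l}x_l$, where $z_i\in Z$ and the $x_i$ have no pins. Its *value* is $\iota(x_0)b_{z_1}\iota(x_1)\cdots b_{z_l}\iota(x_l)$.

**Lemma 5.3.** *If a stacking has product $\delta^cd$, then $\delta^{-c}$ times its value depends only on the listed diagram $d$.*

*Proof.* We work in $\mathrm{TL}(\Gamma)[\delta^{-1}]$, which contains $\mathrm{TL}(\Gamma)$ by Lemma 2.2. Two stackings for $d$ have the same word $\omega$, so we can pass between them by changing one page at a time. Fix a page $P$ of width $k$, with pins $p_1,\dots,p_r$, and hold the other pages fixed.

The image of $\iota_P$ commutes with $b_z$ for each $z\in Z$ that is not an end of $P$. The value is therefore a multilinear function $F(y_0,\dots,y_r)$ of the plain $(k,k)$-tangles before, between and after these pins.

If $p_i$ is a west pin, call a plain tangle *$i$-straight* when it joins its first north node to its first south node. For an east pin, use the last nodes. If $f$ is an $i$-straight $(k,k)$-tangle, then $\iota_P(f)$ is a product of generators commuting with the generator that labels $p_i$. Hence
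$$F(\dots,y_{i-1}f,y_i,\dots)=F(\dots,y_{i-1},fy_i,\dots).\tag{5.2}$$

We extend $F$ to narrower tangles. Suppose $1\le n\le k$ and $n\equiv k\pmod 2$. Let $\alpha_{i,n}$ be the $(n,k)$-tangle obtained from the identity by adding $(k-n)/2$ south arcs on the side away from $p_i$. Let $\beta_{i,n}$ be $\delta^{-(k-n)/2}$ times its top–bottom reflection, so that $\alpha_{i,n}\beta_{i,n}=1$. If each $y_i$ is a plain $(n_i,n_{i+1})$-tangle, with the $n_i$ in this range and $n_0=n_{r+1}=k$, put
$$F(y_0,\dots,y_r)=F(y_0\alpha_{1,n_1},\ \beta_{1,n_1}y_1\alpha_{2,n_2},\ \dots,\ \beta_{r,n_r}y_r).$$
Now (5.2) holds for every $i$-straight $(n,n')$-tangle $f$ with $n,n'$ in this range. To see this, apply the original identity to $\beta_{i,n}f\alpha_{i,n'}$. Moving $f$ in this way also preserves the product $y_0g_1y_1\cdots g_ry_r$.

Suppose that $y_{i-1}$ has a south arc, or $y_i$ has a north arc, that avoids the node leading to $p_i$. An innermost such arc can be split off as an $i$-straight factor and moved past $p_i$. This lowers $n_i$ by 2. We extract any resulting loop as a factor $\delta$ and repeat.

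When the process stops, no curve can cross a line and turn back across it. We have thus reached the taut decomposition of $d_P$. So the original value is $\delta^{c_P}$ times the value of $F$ on the taut decomposition, where $c_P$ is the number of loops on $P$. Uniqueness of the taut decomposition completes the proof. ∎

**Proposition 5.4.** *There is a surjective algebra homomorphism $\psi:\mathcal P(\Gamma)\to\mathrm{TL}(\Gamma)$ with $\psi(d_s)=b_s$.*

*Proof.* For a listed diagram $d$, let $\psi(d)$ be the value of a loop-free stacking for $d$. Such a stacking exists by Lemma 5.2. By Lemma 5.3, $\psi$ is well defined on listed diagrams and is multiplicative.

Consider an exchange of pins labeled $z$ and $z'$. These labels are distinct. They are not adjacent in $\Gamma$, because pins on opposite faces of a page of width 1 always conflict. By Lemma 5.2, the two listings are $Ad_zd_{z'}B$ and $Ad_{z'}d_zB$ for some $A$ and $B$. Their images agree because $b_zb_{z'}=b_{z'}b_z$. Finally, the image of $\psi$ contains the generators. ∎

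### 5.2. Additional preparatory lemmas

**Lemma 5.5.** *Let a listed diagram $d$ have a doublet of type $\mathsf u$, or a run of type $\mathsf u$. If $\mathsf u=sts$ with $t\notin Z$, assume that the two pins do not form a doublet. Then*
$$\delta^cd=Ad_{\mathsf u}B$$
*for some $c\ge0$ and listed diagrams $A,B$, where the given pins are those of the middle factor.*

*Proof.* We work one page at a time. A page containing none of the given pins can be split at the required height by Lemma 5.2.

On any other page $Q$, we shall write $d_Q$, multiplied by a power of $\delta$, as $UgV$. Here $g$ will be the tangle of $d_{\mathsf u}$ on $Q$ with an even number of vertical strands removed, and the pins of $U$ and $V$ will have the same widths as in $d$. Lemma 5.1 then gives the required tangles $A_Q=U\alpha$ and $B_Q=\beta V$. They satisfy (4.1) because multiplication does not increase widths. For a run, let $P$ be the page of its edge $\{s,t\}$.

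*Case (1): the pins form a doublet, or $Q\ne P$.* By Lemma 3.1, the given pins on $Q$ all have the same label, say the west end of $Q$. Suppose there are $j$ of them. Successive ones are linked. Deleting these links and regarding the $j$ pins as one pin changes no widths. The taut decomposition of the resulting tangle has the form $U\lambda_nV$ with $n\le k_Q$. Restoring the links gives $d_Q=U\lambda_n^jV$. For a run, this argument is used only on the pages $Q\neq P$.

*Case (2): $Q=P$ and $t\in Z$.* The page has width 1. By Lemma 5.2, $d_P$ is the product of copies of $\lambda_1$ and $\rho_1$ in the order given by $\omega$. It already has the required form.

*Case (3): $Q=P$ and $t\notin Z$.* Assume that $s$ is the west end, and put $k=k_P$. Suppose that $t$ occurs $a$ times in $\mathsf u$. For each occurrence, draw a line across the box. Above it are the north nodes, the pins before the run, and the pins of the run preceding that occurrence. Draw the arcs so that they cross each of these lines, and each line at a pin, at most once.

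The only nodes between two successive new lines belong to one ringed pin. Hence all $a$ lines are crossed by the same number $N$ of arcs, and $N\equiv k\pmod2$.

We claim that $N+2\le k$. If $a\ge2$, a ringed pin between two of the lines has width $N+2$, and the claim follows from (4.1). If $a=1$, then $\mathsf u=sts$. Call its pins $p$ and $p'$. If the arc at the lower node of $p$ does not cross the new line, then $\mathrm{wd}_P(p)=N+2$. If the arc at the upper node of $p'$ does not cross it, then $\mathrm{wd}_P(p')=N+2$. Otherwise each of these arcs is the westernmost arc crossing the line, so they coincide. Then $p,p'$ form a doublet, which was excluded. This proves the claim.

Write $\lambda=\lambda_{N+2}$. Let $\kappa$ be the plain $(N+2,N)$-tangle that joins its first two north nodes and lets all other strands pass through. Let $\kappa^*$ be its top–bottom reflection. Then $\kappa\kappa^*=e_1$ and $\kappa^*\kappa=\delta$. Cutting along the $a$ lines gives
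$$d_P=U_0(\kappa^*\lambda\kappa)^{a-1}V_0.$$
If $\mathsf u$ begins with $t$, then $\delta U_0=U\kappa$ with $U=U_0\kappa^*$. If $\mathsf u$ begins with $s$, then $U_0=U\lambda\kappa$, where $U$ is obtained by turning the two nodes of the last pin of $U_0$ into the first two south nodes. In both cases the earlier pins keep their widths. Treat $V_0$ symmetrically. The factor left in the middle is the word $\mathsf u$ with $s$ replaced by $\lambda$ and $t$ by $e_1$, as required. ∎

**Lemma 5.6.** *In (R1) and (R2), every term other than $d$ is a $\mathbb Z[\delta]$-multiple of a diagram with fewer pins than $d$. Both relations hold after applying $\psi$.*

*Proof.* First suppose that Lemma 5.5 applies, so that $\delta^cd=Ad_{\mathsf u}B$. Erasing and fusing affect only the middle factor. Erasing a pin of $d_sd_s$ gives $d_s$. We check that shortening turns $d_{\mathsf u}$ into $d_{\mathsf u^{(1)}}$.

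* If $t\in Z$, it replaces the last two simple factors by identities.
* If $t\notin Z$ and $\mathsf u\ne sts$, it replaces a factor $d_td_sd_t$ by $d_t^2$ with the loop discarded, which is $d_t$.
* If $t\notin Z$ and $\mathsf u=sts$, take $s$ to be the west end of $P$. Fusing joins the second north node of $P$ to its second south node, and so turns $\lambda e_1\lambda$ into $\lambda$. On each other page at $s$ it removes a link. The result is $d_s$.

Thus $\delta^cd'=Ad_sB$ in (R1), and $\delta^cd^{(j)}=Ad_{\mathsf u^{(j)}}B$ in (R2). The first assertion follows from Lemma 4.1. The second follows from relations (1) and (3) of Proposition 2.1, since $\delta^c$ can be cancelled by Lemma 2.2.

The remaining case is a full run of type $sts$ whose two pins form a doublet. Here $m=3$, fusing creates one loop on $P$, and (R2) coincides with (R1). ∎

### 5.3. Proof of injectivity

For $w\in\mathrm{FC}(\Gamma)$, let $d_w\in\mathcal P(\Gamma)$ be the product of simple diagrams along a reduced expression. By (4.2), it does not depend on the expression.

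**Proposition 5.7.** *The map $w\mapsto d_w$ is a bijection from $\mathrm{FC}(\Gamma)$ to the set of admissible diagrams.*

*Proof.* Write $d_w=\delta^cd$ with $d$ a diagram. Then $b_w=\delta^c\psi(d)$. Since $b_w$ belongs to a $\mathbb Z[\delta]$-basis, we have $c=0$. Thus $d_w$ is a single diagram. The map is injective because $\psi(d_w)=b_w$.

Suppose that $d_w$ is not admissible, and let $r$ be its number of pins. By Lemmas 5.6 and 5.2, $b_w$ is a linear combination of elements $b_{\mathsf u}$ in which $\mathsf u$ has fewer than $r$ letters from $Z$. But $w$ has exactly $r$ such letters. This contradicts Lemma 2.2.

Conversely, let $d$ be admissible. By Lemma 5.2, there is a word $\mathsf w$ with $d=d_{\mathsf w}$. Choose one of minimal length. By (4.2), every commutation equivalent word also has product $d$. Suppose that one of them has a forbidden subword $\mathsf u$.

* If $\mathsf u=tt$ with $t\notin Z$, then $d\in\delta\mathcal P(\Gamma)$, which is impossible.
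* If $\mathsf u=tt't$ with $t,t'\notin Z$, then (4.2) contradicts minimality.
* Otherwise $\mathsf u$ contains a letter of $Z$. The pins of $d_{\mathsf u}$ then form a doublet or a full run. Rings and links persist in products, so these pins form a doublet or a full run in a listing of $d$. This contradicts admissibility.

Hence $\mathsf w$ is a reduced expression for some $w\in\mathrm{FC}(\Gamma)$, and $d=d_w$. ∎

**Theorem 5.8.** *Let $\Gamma$ be any Coxeter graph and $Z$ any binding set. The assignment $b_s\mapsto d_s$ defines an isomorphism of $\mathbb Z[\delta]$-algebras*
$$\theta:\mathrm{TL}(\Gamma)\longrightarrow\mathbb D\mathrm{TL}(\Gamma).$$
*The admissible diagrams form a basis of $\mathbb D\mathrm{TL}(\Gamma)$, and $\theta$ maps the monomial basis bijectively onto it.*

*Proof.* By Lemma 5.6, $\psi$ induces a homomorphism $\mathbb D\mathrm{TL}(\Gamma)\to\mathrm{TL}(\Gamma)$. By the same lemma and induction on the number of pins, the admissible diagrams span $\mathbb D\mathrm{TL}(\Gamma)$. By Proposition 5.7, they are mapped bijectively onto the monomial basis. They are therefore linearly independent, and the induced map is an isomorphism. Its inverse sends $b_s$ to $d_s$ and $b_w$ to $d_w$. ∎

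Products of monomials can thus be computed by stacking diagrams and applying (R1) and (R2) in any order. By base change, the theorem holds over every commutative ring and for every value of $\delta$.

**Remark 5.9.** In type $\widetilde C_n$, use the page of Example 3.2 and redraw a diagram as follows. Add a north node and a south node to the west of the page. Outside the page, join the new north node to the upper node of the first west pin. Join the lower node of each west pin to the upper node of the next, and join the last lower node to the new south node. If there are no west pins, join the two new nodes. Mark each node of a west pin with $\bullet$. Do the same on the east with $\circ$.

This redrawing respects stacking and sends our simple diagrams to those of [E1, E2]. Once adjacent decorations are combined by Ernst's rules, it sends $d_w$ to his diagram for $w$. So in this type Theorem 5.8 is Ernst's main theorem in different coordinates. His results are needed only for this comparison.

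For $n=2$, the elements $s_2s_1s_2s_3s_2$ and $s_2s_3s_2s_1s_2$ have the same tangle, with one ringed pin on each side. The two pins have joint width $4>2$. They therefore conflict, and their order distinguishes the two diagrams. This is the distinction made by Ernst's rule (D4).

## 6. Property B

Let $\mathcal L$ be the $\mathbb Z[v^{-1}]$-span of $\{\tilde t_w:w\in\mathrm{FC}(\Gamma)\}$. The bar involution of $\mathrm{TL}_{\mathcal A}(\Gamma)$ inverts $v$ and fixes each $b_s$. The *canonical basis* element $c_w$ is the unique bar-invariant element of $\tilde t_w+v^{-1}\mathcal L$ [GL1, Theorem 2.3].

The graph $\Gamma$ has *Property B* if $\mathrm{TL}_{\mathcal A}(\Gamma)$ carries a symmetric $\mathcal A$-bilinear form such that $\langle b_sg,h\rangle=\langle g,b_sh\rangle$ and, modulo $v^{-1}\mathbb Z[v^{-1}]$, the value $\langle c_x,c_y\rangle$ is 1 if $x=y$ and 0 otherwise [G4, Hypothesis 2.2 and Proposition 2.4].

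### 6.1. Type affine $C$

Let $W$ have type $\widetilde C_n$. Let $C'_w$ be the Kazhdan–Lusztig basis, and write $C'_xC'_y=\sum_z h_{x,y,z}C'_z$. By a cell we mean a two-sided cell. We use four known facts. The first follows from [Sh] and [GL3, Theorem 2.2.3]; see also [G4, §2]. The others are due to Lusztig [L1], [L2, Chapters 14, 15 and 18].

1. The kernel of $\mathcal H\to\mathrm{TL}_{\mathcal A}(\widetilde C_n)$ is spanned by the $C'_w$ with $w\notin\mathrm{FC}(\widetilde C_n)$. The other $C'_w$ map to $c_w$, and $\mathrm{FC}(\widetilde C_n)$ is a union of cells.
2. Lusztig's function $a$ is constant on cells, and $\deg h_{x,y,z}\le a(z)$. If $h_{x,y,z}\neq0$, then either $z$ lies in the cell of $x$ or $a(z)>a(x)$.
3. The coefficients of $v^{a(z)}$ in the $h_{x,y,z}$ are the structure constants of an associative ring $J$ with basis $\{j_z\}$. This ring is the direct sum of the rings $J_{\mathbf c}$ spanned by the cells $\mathbf c$. There is a finite set $\mathcal D$ of involutions, meeting every cell, such that $1_{\mathbf c}=\sum_{z\in\mathcal D\cap\mathbf c}j_z$ is the identity of $J_{\mathbf c}$. If $\mathrm{tr}$ denotes the sum of the coefficients of the $j_z$ with $z\in\mathcal D$, then $\mathrm{tr}(j_xj_y)$ is 1 for $y=x^{-1}$ and 0 otherwise.
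4. Define $[h]\in\mathcal A\otimes J_{\mathbf c}$ by sending $C'_z$ to $j_z$ for $z\in\mathbf c$ and to 0 otherwise. Then $h\cdot j_z=[hC'_z]$ is a left action of $\mathcal H$ that commutes with right multiplication by $J_{\mathbf c}$. The same holds with left and right interchanged.

The idea of controlling the degree of a trace by the $a$-function comes from Green's tabular traces, as used in [G5].

**Theorem 6.1.** *The graph $\widetilde C_n$ has Property B.*

*Proof.* Fix a cell $\mathbf c\subseteq\mathrm{FC}(\widetilde C_n)$, and put $E=\sum_{z\in\mathcal D\cap\mathbf c}C'_z$. By (4), the maps
$$\phi(h)=h\cdot1_{\mathbf c}=[hE],\qquad\phi'(h)=1_{\mathbf c}\cdot h=[Eh]$$
are algebra homomorphisms. By (3), $\tau_{\mathbf c}=\mathrm{tr}\circ\phi$ is a trace. By (1), it factors through $\mathrm{TL}_{\mathcal A}(\widetilde C_n)$.

Let $*$ be the $\mathcal A$-linear anti-automorphism $C'_w\mapsto C'_{w^{-1}}$. Since $\mathcal D$ consists of involutions, $\tau_{\mathbf c}(h^*)=\mathrm{tr}\,\phi'(h)$. Put $Q=\phi(E)=\phi'(E)$. Then
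$$Q\phi(h)=[EhE]=\phi'(h)Q.$$
The leading term of $Q$ is $v^{a(\mathbf c)}1_{\mathbf c}$, so $Q$ is invertible in $J_{\mathbf c}((v^{-1}))$. Hence $\tau_{\mathbf c}(h^*)=\tau_{\mathbf c}(h)$.

Now form the finite sum
$$\tau=\sum_{\mathbf c\subseteq\mathrm{FC}(\widetilde C_n)}v^{-2a(\mathbf c)}\tau_{\mathbf c}.$$
The form $\langle g,h\rangle=\tau(gh^*)$ is symmetric, and multiplication by $b_s$ is self-adjoint for it.

Let $z$ be fully commutative. If $z\in\mathbf c$, then $\tau_{\mathbf c}(C'_z)$ equals $v^{a(z)}\mathrm{tr}(j_z)$ plus terms of lower degree. By (2), any other cell $\mathbf c$ that contributes to $\tau(C'_z)$ does so in degrees at most $-a(\mathbf c)<-a(z)$. Therefore
$$v^{a(z)}\tau(C'_z)\equiv\mathrm{tr}(j_z)\pmod{v^{-1}\mathbb Z[v^{-1}]}.$$
For fully commutative $x$ and $y$, the product $j_xj_{y^{-1}}$ is supported on the cell of $x$. We conclude that
$$\langle c_x,c_y\rangle=\sum_zh_{x,y^{-1},z}\,\tau(C'_z)\equiv\mathrm{tr}(j_xj_{y^{-1}})\pmod{v^{-1}\mathbb Z[v^{-1}]}.$$
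The result follows from (3). ∎

### 6.2. A counterexample

**Theorem 6.2.** *Let $\Gamma$ be the star with center $r$ and leaves $s,a_1,a_2,a_3$, where $m(r,s)=3$ and $m(r,a_i)=4$. Put $u=a_1a_2a_3$ and $w=urus$. Then $w\in\mathrm{FC}(\Gamma)$ and*
$$c_sc_w=-\delta\,c_{us}.$$
*Moreover, $\Gamma$ does not have Property B.*

*Proof.* Let $x$ be a product of distinct letters of $u$, and let $y$ be a product of distinct letters of $us$. The word $xry$ contains $r$ once and $s$ at most once, and any two occurrences of $a_i$ are separated by $r$. Since $m(r,a_i)=4$, it is a reduced expression for a fully commutative element. In particular, $w\in\mathrm{FC}(\Gamma)$.

Expanding each generator of $b_u$ and $b_{us}$ in the $\tilde t$-basis now shows that $b_{us}=c_{us}$ and $b_u\tilde t_rb_{us}\in\tilde t_w+v^{-1}\mathcal L$. We also have
$$b_w=b_u\tilde t_rb_{us}+v^{-1}\delta^3b_{us},\qquad v^{-1}\delta^3-(\delta^2+1)=2v^{-2}+v^{-4}.$$
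Thus $b_w-(\delta^2+1)b_{us}$ is bar-invariant and lies in $\tilde t_w+v^{-1}\mathcal L$, so it equals $c_w$.

Since $b_sb_w=b_u(b_sb_rb_s)b_u=\delta^3b_{us}$ and $c_s=b_s$, we obtain
$$c_sc_w=\bigl(\delta^3-\delta(\delta^2+1)\bigr)b_{us}=-\delta\,c_{us}.$$

It follows that $b_s(c_w+c_{us})=0$. A form as in Property B would satisfy
$$\delta\langle c_w+c_{us},c_{us}\rangle=\langle c_w+c_{us},b_sc_{us}\rangle=\langle b_s(c_w+c_{us}),c_{us}\rangle=0.$$
But $\langle c_w+c_{us},c_{us}\rangle$ would have constant term 1, a contradiction. ∎

## 7. Closing remarks

Theorem 5.8 provides a faithful diagram calculus for the monomial basis in every Coxeter type. It is most informative when the pages are wide, since all the relations among generators outside $Z$ are then absorbed into planar matchings. At the other extreme, when $Z=S$, the diagrams are just heaps and the theorem reduces to Lemma 2.2.

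Theorem 6.2 shows that such a calculus does not imply Property B. It also shows that, for some graphs, the canonical basis cannot be realized by diagrams whose reduction rules have nonnegative coefficients. We have not determined which Coxeter graphs have Property B. A natural next case is that of paths with arbitrary labels.
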